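\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ee}{\mathbf e}

\title[Simple countably compact semigroups]{The Rees--Suschkewitsch Theorem for countably compact topological semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every simple Tychonoff countably compact topological semigroup with an idempotent is completely simple, and hence is a Rees product over a topological group. This solves a problem of Banakh, Dimitrova and Gutik. The theorem fails for pseudocompact semigroups: we construct in ZFC a simple Tychonoff pseudocompact topological monoid that contains the bicyclic semigroup.
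\end{abstract}

\maketitle

A semigroup is \emph{simple} if it has no proper two-sided ideals, and \emph{completely simple} if, in addition, it has a minimal idempotent. By the Rees--Suschkewitsch Theorem, the completely simple semigroups are the products $[X,H,Y]_\varphi=X\times H\times Y$ with the multiplication
$$(x,h,y)(x',h',y')=(x,h\varphi(y,x')h',y'),$$
where $H$ is a group and $\varphi:Y\times X\to H$ is a function. When $X,Y$ are spaces, $H$ is a topological group and $\varphi$ is continuous, one speaks of a \emph{topological paragroup}. A basic theorem of Wallace \cite{Wa} says that every simple compact topological semigroup is a topological paragroup.

According to Andersen's Theorem \cite[2.54]{CP}, a simple semigroup with an idempotent is either completely simple or contains the bicyclic semigroup $\C(p,q)$, the monoid with generators $p,q$ and relation $qp=1$. Wallace's theorem has been extended to countably compact topological inverse semigroups \cite{GR}, to sequential countably compact semigroups \cite{GPR}, and to semigroups with an idempotent whose square is countably compact or pseudocompact \cite{BDG1}. In each of these classes $\C(p,q)$ does not occur at all. Countable compactness alone is not so restrictive. Banakh, Dimitrova and Gutik \cite{BDG2} embedded $\C(p,q)$ into a Tychonoff countably compact topological semigroup under Martin's Axiom, and by the recent work of Trianon Fraga and Rodrigues \cite{TR} such an embedding exists in ZFC. These examples are not simple, and they leave open the following question \cite[Problem~3]{BDG1}: must a simple Tychonoff countably compact topological semigroup with an idempotent be completely simple?

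Our main result, Theorem~\ref{main}, answers it affirmatively. The corresponding statement holds for $0$-simple semigroups, and for bisimple semigroups the idempotent need not be assumed. It follows that even the two-element semilattice does not embed into a simple Tychonoff countably compact topological semigroup, which settles \cite[Problem~4]{BDG1} negatively in the class of Tychonoff spaces.

Since a single copy of $\C(p,q)$ gives no contradiction, the proof uses an infinite descending chain of copies. It rests on two facts. In Section~\ref{s1} we show that squaring is continuous on the Stone--\v Cech compactification of a countably compact topological semigroup, although multiplication there is only separately continuous. In Section~\ref{s2} we deduce that the cluster points of the powers of an invertible element are recurrent. The structure theorems are proved in Section~\ref{s3}.

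In Sections~\ref{s4} and~\ref{s5} we show that countable compactness cannot be weakened to pseudocompactness. Pseudocompact topological semigroups containing $\C(p,q)$ were constructed in \cite{BDG2} and \cite{BR}; the new feature of our example is that it is simple.

All spaces are Hausdorff, and all proofs are in ZFC.

\section{Compact extensions of countably compact semigroups}\label{s1}

A semigroup with a topology is \emph{topological} if its multiplication is continuous, and \emph{semitopological} if its multiplication is separately continuous. A point is a \emph{cluster point} of a sequence $(x_n)$ if each of its neighborhoods contains $x_n$ for infinitely many $n$. Equivalently, it equals $\lim_{n\to\U}x_n$ for some free ultrafilter $\U$ on $\w$. A space is \emph{countably compact} if every sequence in it has a cluster point. A Tychonoff space is \emph{pseudocompact} if all continuous real-valued functions on it are bounded.

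\begin{thm}[Reznichenko \cite{Rez}]\label{rez}
The multiplication of a Tychonoff pseudocompact topological semigroup $S$ extends to a separately continuous semigroup operation on the Stone--\v Cech compactification $\beta S$.
\end{thm}

We always endow $\beta S$ with this operation. By density, a unit or a zero of $S$ remains a unit or a zero in $\beta S$.

\begin{prop}\label{square}
If $S$ is a Tychonoff countably compact topological semigroup, then the map $x\mapsto x^2$ is continuous on $\beta S$.
\end{prop}

\begin{proof}
Let $\theta:\beta S\to\beta S$ be the continuous extension of the squaring map of $S$. Given $x\in\beta S$ and a continuous function $f:\beta S\to\IR$, we must show that $f(\theta(x))=f(x^2)$. Choose inductively points $s_n\in S$ so close to $x$ that each of the numbers
$$|f(s_n^2)-f(\theta(x))|,\qquad |f(s_nx)-f(x^2)|,\qquad |f(s_ms_n)-f(s_mx)|\quad(m<n)$$
is less than $2^{-n}$. Let $s\in S$ be a cluster point of $(s_n)$. The first estimate and the continuity of squaring on $S$ give $f(s^2)=f(\theta(x))$. The third gives $f(s_ms)=f(s_mx)$ for all $m$. By the second, $f(s_ms)$ converges to $f(x^2)$, so $f(s^2)=f(x^2)$.
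\end{proof}

For idempotents $e,f$ we write $e\le f$ if $ef=fe=e$.

\begin{lem}\label{squeeze}
Let $e_0\ge e_1\ge\cdots$ be idempotents of a compact semitopological semigroup $K$.
\begin{enumerate}
\item The sequence $(e_n)$ converges to an idempotent $e$, and $e\le e_n$ for all $n$.
\item If $w_n\in K$ satisfy $w_ne_n=w_n$ and $w_ne_{n+1}=e_{n+1}$ for all $n$, then $(w_n)$ also converges to $e$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $e,e'$ be cluster points of $(e_n)$. Separate continuity gives $e_ne=ee_n=e$ for all $n$, and then $e'e=ee'=e$. By symmetry $ee'=e'$. So the cluster point is unique and idempotent.

2. Let $w$ be a cluster point of $(w_n)$. Since $w_ne_m=w_n$ for $n\ge m$, we have $we_m=w$ for all $m$, and hence $we=w$. Since $w_ne=w_ne_{n+1}e=e$, we also have $we=e$.
\end{proof}

\section{Recurrence in compact semitopological monoids}\label{s2}

The next theorem is the main step. Continuity of squaring allows us to split off infinitely many square factors from a cluster point $x$. If $x$ is not recurrent, then by perturbing these factors we obtain two sequences that violate the double limit property of Grothendieck \cite{Gr}.

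\begin{thm}\label{rec}
Let $K$ be a compact semitopological monoid in which squaring is continuous. Let $g\in K$ be invertible and let $x$ be a cluster point of $(g^n)_{n\in\w}$. Then there is a free ultrafilter $\U$ on $\w$ such that
$$\lim_{n\to\U}g^nx=x=\lim_{n\to\U}g^{-n}x.$$
\end{thm}

\begin{proof}
Passing to the closure of $\{g^n:n\in\IZ\}$, we may assume that $K$ is commutative. Let $C$ be the set of cluster points of $(g^n)_{n\in\w}$, so that $gC\subset C$. Each $r\in C$ is a cluster point of $(g^{2n+\delta})_{n\in\w}$ for some $\delta\in\{0,1\}$. By compactness and the continuity of squaring, $r=g^\delta y^2$ for some $y\in C$. In the same way $y=g^\varepsilon z^2$ with $\varepsilon\in\{0,1\}$ and $z\in C$, and hence $r=z^2\cdot g^{\delta+\varepsilon}y\in z^2C$. So there are $z_N,r_N\in C$ with
$$r_0=x,\qquad r_{N-1}=z_N^2r_N\quad(N\ge1).$$

Suppose the conclusion fails, that is, $(x,x)$ is not a cluster point of the sequence $(g^nx,g^{-n}x)$. Then there are $m\in\w$ and a continuous function $f:K\to[0,1]$ with $f(x)=1$ such that
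\begin{equation}\label{nonrec}
f(g^dx)=0\ \text{ or }\ f(g^{-d}x)=0\qquad\text{for every }d\ge m.
\end{equation}
We shall choose powers $a_N,b_N$ of $g$ for $N\ge1$. Put $v_0=1$, $v_j=b_ja_j^{-1}$ for $j\ge1$, and
$$u_{i,N}=z_1^2\cdots z_i^2\cdot(a_{i+1}b_{i+1})\cdots(a_Nb_N)\cdot r_N\qquad(0\le i\le N).$$
Note that $u_{N,N}=x$. The choice will ensure that $f(v_jx)=0$ for $j\ge1$ and that, for all $0\le i,j\le N$,
\begin{equation}\label{array}
f(v_ju_{i,N})<\tfrac13\ \text{ if }1\le j\le i,\qquad f(v_ju_{i,N})>\tfrac23\ \text{ otherwise}.
\end{equation}

For $N=0$ this holds because $f(x)=1$. Let $N\ge1$ and assume that the earlier choices have been made. For $i<N$ put
$$c_i=z_1^2\cdots z_i^2\cdot(a_{i+1}b_{i+1})\cdots(a_{N-1}b_{N-1})\cdot r_N,$$
so that $u_{i,N-1}=c_iz_N^2$. The point $z_N^2$ has an open neighborhood $O$ such that the finitely many inequalities (\ref{array}) for $N-1$ remain true when $u_{i,N-1}$ is replaced by $c_it$ with $t\in O$. Since $z_N\in C$ and squaring and translations are continuous, we can find first $k$ with $g^{2k},g^kz_N\in O$, and then $l\ge k+m$ with $g^{2l},g^{k+l}\in O$. By (\ref{nonrec}), we can label $g^k,g^l$ as $a_N,b_N$ in such an order that $f(v_Nx)=0$.

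Now (\ref{array}) holds for $i,j<N$ because $u_{i,N}=c_ia_Nb_N$ and $a_Nb_N\in O$. It holds for $i<j=N$ because $v_Nu_{i,N}=v_0c_ib_N^2$ and $b_N^2\in O$. It holds for $i=N$ because $u_{N,N}=x$. This completes the induction.

Let $u_i$ be a cluster point of $(u_{i,N})_{N\ge i}$. Then $f(v_ju_i)\le\frac13$ for $1\le j\le i$ and $f(v_ju_i)\ge\frac23$ for $j>i$. Let $u$ and $v$ be cluster points of $(u_i)$ and $(v_j)$. By separate continuity, $f(v_ju)\le\frac13$ for all $j\ge1$, so $f(vu)\le\frac13$. Likewise $f(vu_i)\ge\frac23$ for all $i$, so $f(vu)\ge\frac23$. This is a contradiction.
\end{proof}

\section{The structure of simple countably compact semigroups}\label{s3}

For a Tychonoff countably compact topological monoid $S$, put
$$P=\{(q,p)\in S\times S:qp=1\}$$
and let $\overline P$ be the closure of $P$ in $\beta S\times\beta S$. The joint continuity of multiplication on $S$ gives
\begin{equation}\label{closed}
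\overline P\cap(S\times S)=P.
\end{equation}

\begin{prop}\label{pair}
Let $S$ be a Tychonoff countably compact topological monoid, let $(q,p)\in P$, and let $x\in S$ be a cluster point of $(p^n)$. Put $f=pq$. Then
\begin{enumerate}
\item $fx=x$;
\item there is $(\bar q,\bar p)\in\overline P$ such that $\bar qf=\bar q$, $\bar pf=\bar p$ and $\bar qx=\bar px=x$;
\item if $S$ has a zero $0\ne1$, then $x\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
The idempotents $e_n=p^nq^n$ decrease, so by Lemma~\ref{squeeze} they converge in $\beta S$ to an idempotent $e\le e_1=f$. Passing to the limit in
$$pe_n=e_{n+1}p,\qquad qe_{n+1}=e_nq,\qquad pe_nq=e_{n+1},$$
we get $pe=ep$, $qe=eq$ and $peq=e$. Hence $g=pe$ is invertible in the compact semitopological monoid $K=e(\beta S)e$, with inverse $qe$.

Let $\U$ be a free ultrafilter and $y=\lim_{n\to\U}p^n$. As $e_mp^n=p^n$ for $n\ge m$, we have $e_my=y$ for all $m$. Therefore $y=ey=\lim_{n\to\U}g^n$. Dually, $\lim_{n\to\U}q^n=\lim_{n\to\U}g^{-n}$. It follows that $x\in K$ is a cluster point of $(g^n)$, and that the set $Q\subset K\times K$ of cluster points of $(g^{-n},g^n)_{n\in\w}$ is contained in $\overline P$.

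Since $e\le f$, the idempotent $f$ acts on $K$ as a two-sided unit. This gives (1). By Proposition~\ref{square}, Theorem~\ref{rec} applies to $K,g,x$. For the resulting ultrafilter $\U$, the pair $(\bar q,\bar p)=\lim_{n\to\U}(g^{-n},g^n)$ satisfies (2).

To prove (3), suppose $x=0$. Then $(y,0)\in Q$ for some $y$. The set $C^-$ of cluster points of $(g^{-n})_{n\in\w}$ is non-empty and closed, and $gC^-\subset C^-$. Hence $xC^-\subset C^-$, so $0\in C^-$ and $(0,y')\in Q$ for some $y'$. The closed set $Q$ is invariant under multiplication by $(g^{-1},g)$, and is therefore a subsemigroup of $K\times K$. Thus $(0,0)\in Q\subset\overline P$, and (\ref{closed}) gives $0=1$.
\end{proof}

A semigroup $S\ne\{0\}$ with zero is \emph{$0$-simple} if $SsS=S$ for every $s\ne0$. It is \emph{completely $0$-simple} if it also has a minimal non-zero idempotent.

\begin{thm}\label{monoid}
Let $S$ be a Tychonoff countably compact topological monoid. If $S$ is simple, then it is a group. If $S$ is $0$-simple, then all its non-zero elements are invertible.
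\end{thm}

\begin{proof}
It suffices to show that $q_0p_0=1$ implies $p_0q_0=1$. Indeed, $asb=1$ then gives $(ba)s=1=s(ba)$.

Starting from $(q_0,p_0)$, we define pairs $(q_n,p_n)\in P$ and idempotents $f_n=p_nq_n$. Given $(q_n,p_n)$, take a cluster point $x\in S$ of $(p_n^k)_{k\in\w}$, and let $(\bar q_n,\bar p_n)\in\overline P$ be given by Proposition~\ref{pair}(2). There are $a,b\in S$ with $axb=1$; in the $0$-simple case we use Proposition~\ref{pair}(3) here. Put
$$q_{n+1}=af_n,\qquad p_{n+1}=xb.$$
As $f_nx=x$, we have $q_{n+1}p_{n+1}=1$ and $f_{n+1}=xbaf_n\le f_n$. Moreover,
$$\bar q_nf_n=\bar q_n,\qquad \bar p_nf_n=\bar p_n,\qquad \bar q_nf_{n+1}=\bar p_nf_{n+1}=f_{n+1}.$$

By Lemma~\ref{squeeze}, the sequences $(f_n)$, $(\bar q_n)$, $(\bar p_n)$ converge in $\beta S$ to the same idempotent $f\le f_0$. The first of them lies in the countably compact space $S$, so $f\in S$. Now $(f,f)\in\overline P\cap(S\times S)=P$, which means that $f=1$. Hence $p_0q_0=f_0=1$.
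\end{proof}

\begin{thm}\label{main}
For a simple Tychonoff countably compact topological semigroup $S$ the following conditions are equivalent:
\begin{enumerate}
\item $sb=s$ or $bs=s$ for some $s,b\in S$;
\item $S$ contains an idempotent;
\item $S$ is completely simple;
\item $S$ is a topological paragroup.
\end{enumerate}
If they hold, then $\beta S$ is a compact topological paragroup.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ By symmetry, let $sb=s$. Write $b=usv$ and put $a=us$. Then $a=a^2v$, a relation studied in this context by Jones \cite{Jo}. For $m>n\ge1$ we get $a^mv^n=a^{m-n}$, so the elements $z_n=v^na^n$ satisfy $z_mz_n=z_m$. If $z\in S$ is a cluster point of $(z_m)$, then $zz_n=z$ for all $n$, and hence $z^2=z$.

$(2)\Rightarrow(3)$ Let $e$ be an idempotent. The monoid $eSe$ is a continuous image of $S$, so it is countably compact. It is simple: if $s\in eSe$ and $asb=e$, then $(eae)s(ebe)=e$. By Theorem~\ref{monoid} it is a group, so $e$ is a minimal idempotent.

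$(3)\Rightarrow(4)$ Every completely simple Tychonoff pseudocompact topological semigroup is a topological paragroup \cite{BDG1}.

$(4)\Rightarrow(1)$ A paragroup contains an idempotent.

Finally, let $S=[X,H,Y]_\varphi$. The spaces $X\times H\times Y$, $Y\times X$ and $H$ are pseudocompact. By Glicksberg's theorem \cite{Gl}, $\beta S=\beta X\times\beta H\times\beta Y$ and $\beta(Y\times X)=\beta Y\times\beta X$. By the Comfort--Ross theorem \cite{CR}, $\beta H$ is a compact topological group containing $H$ as a subgroup. So $\beta S=[\beta X,\beta H,\beta Y]_{\beta\varphi}$.
\end{proof}

A semigroup is \emph{bisimple} if it consists of a single class of Green's relation $\mathcal D=\mathcal L\circ\mathcal R$. Left simple and right simple semigroups are bisimple.

\begin{cor}\label{cor}
Let $S$ be a Tychonoff countably compact topological semigroup.
\begin{enumerate}
\item If $S$ is bisimple, then it is a topological paragroup.
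\item If $S$ is $0$-simple and has a non-zero idempotent, then it is completely $0$-simple.
\item If $S$ has a minimal ideal containing an idempotent, then this ideal is completely simple.
\item If $S$ is simple, then it contains no two-element semilattice.
\end{enumerate}
\end{cor}

\begin{proof}
A bisimple semigroup is simple. If it is not a singleton, it has two distinct $\mathcal L$- or $\mathcal R$-equivalent elements, so it satisfies Theorem~\ref{main}(1). This proves (1). For (2) and (3), let $e$ be the given idempotent and apply Theorem~\ref{monoid} to $eSe$ as above. For (4), recall that distinct idempotents of a completely simple semigroup are incomparable.
\end{proof}

\section{A monoid of words and its matrix representations}\label{s4}

In this section we prepare the algebraic part of the pseudocompact example. It will be generated by brackets, which make it simple, and by letters, which make it pseudocompact.

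By recursion on $\alpha<\w_1$ we introduce the \emph{symbols of level $\alpha$}:
\begin{itemize}
\item an \emph{opening bracket} $a_\tau$ and a \emph{closing bracket} $b_\tau$ for each pair $\tau=(\alpha,t)$, where $t$ is a reduced word, possibly empty, in symbols of levels $<\alpha$;
\item a \emph{letter} $d_\sigma$ for each pair $\sigma=(\alpha,(\sigma_n)_{n\in\w})$ with all $\sigma_n\in W^0_\alpha$.
\end{itemize}
Here the words $a_\tau tb_\tau$ with $\tau=(\alpha,t)$ are called \emph{relators}, and a word is \emph{reduced} if it has no relator as a subword. A \emph{marked word} is a word in which each occurrence of a letter carries a mark $\U\in\beta\w$; we write $d_\sigma^{\,\U}$ for a marked letter. Forgetting the marks of $w$ gives its \emph{shape} $\sh(w)$, and $w$ is called reduced if its shape is. Finally, $W^0_\alpha$ is the set of reduced marked words whose symbols have levels $<\alpha$ and whose marks lie in $\w$. There are $\cc$ symbols in all.

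Two different occurrences of relators in a word are disjoint. Indeed, a relator is determined by its first symbol. If another relator begins inside $a_\tau tb_\tau$, it begins in $t$, so its symbols have smaller levels than $b_\tau$. It then lies in the reduced word $t$, which is impossible. Consequently, successive deletion of subwords whose shapes are relators takes each word, marked or not, to a unique reduced word.

Concatenation followed by reduction therefore makes the reduced words a monoid $F$ and the reduced marked words a monoid $\widehat W$. The map $\sh:\widehat W\to F$ is a homomorphism. Let $\widehat W_\alpha\subset\widehat W$ consist of the words in symbols of levels $<\alpha$, and let $W^0=\bigcup_{\alpha<\w_1}W^0_\alpha$.

\begin{lem}\label{finite}
\begin{enumerate}
\item Left and right translations of $F$ are finite-to-one.
\item There is a homomorphism $\chi$ from $F$ to a free abelian group of size $\cc$ such that, for all $c_0,c\in F$, the map $\chi$ is finite-to-one on $\{t\in F:c\in c_0tF\}$.
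\end{enumerate}
\end{lem}

\begin{proof}
When reduced words $u,v$ are multiplied, each deleted relator crosses the junction. So, as words,
$$u=u'r_k\cdots r_1,\qquad v=l_1\cdots l_kv',$$
where $r_i,l_i$ are non-empty, each $r_il_i$ is a relator, and $u'v'$ is the product in $F$. The words $r_i$ and $l_i$ determine each other. Hence one factor and the product leave finitely many possibilities for the other factor. This proves (1).

Take the free abelian group with basis $(\ee_\tau)$, ordered coordinatewise, and let $|\cdot|$ be the coordinatewise absolute value. Put $\chi(d_\sigma)=0$. For $\tau=(\alpha,t)$, where $t$ consists of the symbols $t_1,\dots,t_m$, put recursively
$$\chi(a_\tau)=\ee_\tau+\sum_i|\chi(t_i)|,\qquad \chi(b_\tau)=-\chi(a_\tau)-\sum_i\chi(t_i).$$
Relators are sent to $0$, so $\chi$ is well defined on $F$. Every non-empty proper prefix $r$ of $a_\tau tb_\tau$ satisfies $\chi(r)\ge\ee_\tau$.

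Suppose $uv=c$, and let $a_{\tau_i}$ be the first symbol of $r_i$ in the decomposition above. Then $u'$ is a prefix of $c$ and $\sum_{i=1}^k\ee_{\tau_i}\le\chi(u)-\chi(u')$. So $c$ and $\chi(u)$ leave finitely many possibilities for $u$. Taking $u=c_0t$ and using (1), we obtain (2).
\end{proof}

For a marked word $w$ we write $\chi(w)=\chi(\sh(w))$.

The marked words of a given shape form a finite power of $\beta\w$. Give $\widehat W_\eta$ the topology of the sum of these compact spaces. It is a locally compact topological monoid, since for factors of fixed shapes multiplication is a coordinate projection. Let $Z_\eta=\widehat W_\eta\cup\{0\}$, where $0$ is a zero whose basic neighborhoods are the complements of finitely many summands. By Lemma~\ref{finite}(1), $Z_\eta$ is a compact semitopological monoid.

Let $K_\eta$ be the set of $\w_1\times\w_1$ matrices over $Z_\eta$ with at most one non-zero entry in each row and each column. It is closed in $Z_\eta^{\w_1\times\w_1}$, and matrix multiplication makes it a compact semitopological monoid. We say that $m\in K_\eta$ \emph{sends $\nu$ to $\mu$} if $m(\mu,\nu)\ne0$.

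For $\kappa,\lambda<\w_1$ and $s\in\widehat W_\eta$, let $[\kappa,s,\lambda]$ be the matrix with $s$ at $(\kappa,\lambda)$, with $1$ at $(\kappa+\xi,\lambda+\xi)$ for $0<\xi<\w_1$, and with $0$ elsewhere. These matrices form an ordinal version of the Bruck extension; for $s=1$ they give the ordinal bicyclic semigroup of Hogan \cite{Ho}. Using ordinal exponentiation, put
$$X_\alpha=[0,1,\w^\alpha],\qquad Y_\alpha=[\w^\alpha,1,0].$$
Call a matrix $m$ \emph{$\alpha$-bounded} if $m(\xi,\xi)=1$ for all $\xi\ge\w^\alpha$. The $\alpha$-bounded matrices form a compact submonoid, which contains every $[0,s,0]$ and all $X_\gamma,Y_\gamma$ with $\gamma<\alpha$. We have
\begin{equation}\label{absorb}
X_\alpha Y_\alpha=1,\qquad X_\alpha m=X_\alpha,\qquad mY_\alpha=Y_\alpha\qquad\text{for $\alpha$-bounded }m.
\end{equation}

\begin{rem}
The matrices in $K_0$ that are $\alpha$-bounded for some $\alpha<\w_1$ form a Tychonoff countably compact semitopological monoid. By (\ref{absorb}) it is simple, and it is not a group. So joint continuity is essential in Theorem~\ref{main}, in contrast to the compact case \cite{Pym}.
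\end{rem}

For $\eta<\w_1$ we define a homomorphism $\rho_\eta:\widehat W\to K_\eta$ by recursion on the level $\alpha$ of a generator. If a bracket or marked letter $z$ has level $\alpha<\eta$, put $\rho_\eta(z)=[0,z,0]$. On levels $\alpha\ge\eta$ put
$$\rho_\eta(a_\tau)=X_\alpha,\qquad\rho_\eta(b_\tau)=Y_\alpha,\qquad\rho_\eta(d_\sigma^{\,\U})=\lim_{n\to\U}\rho_\eta(\sigma_n).$$
In particular, $\rho_\eta(d_\sigma^{\,n})=\rho_\eta(\sigma_n)$ on these levels. By induction, generators of levels $<\alpha$ have $\alpha$-bounded images. So all marked relators are sent to $1$, and $\rho_\eta$ is well defined. It is injective on $\widehat W_\eta$, and for every $\sigma$ the map $\U\mapsto\rho_\eta(d_\sigma^{\,\U})$ is continuous on $\beta\w$.

\begin{lem}\label{factor}
For $w\in W^0$ and $\alpha<\w_1$ we have $\rho_\alpha(w)=[\kappa,s,\lambda]$ for some $\kappa,\lambda<\w_1$ and $s\in W^0_\alpha$. If $\kappa=\lambda=0$, then $\rho_\eta(w)=\rho_\eta(s)$ for all $\eta\le\alpha$.
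\end{lem}

\begin{proof}
We modify $w$ without changing any $\rho_\eta(w)$ with $\eta\le\alpha$. First replace each letter $d_\sigma^{\,n}$ of level $\ge\alpha$ by $\sigma_n$, and repeat. The largest level of such a letter decreases, so we arrive at a product of elements of $W^0_\alpha$ and brackets of levels $\ge\alpha$. By (\ref{absorb}) we may next
\begin{itemize}
\item merge two adjacent factors from $W^0_\alpha$;
\item delete an opening bracket together with a closing bracket of the same level that immediately follows it;
\item delete a factor from $W^0_\alpha$, or a bracket of lower level, that immediately follows an opening bracket or precedes a closing one.
\end{itemize}
When no such step is possible, the product consists of closing brackets, followed by some $s\in W^0_\alpha$ (possibly $1$), followed by opening brackets. Its image under $\rho_\alpha$ has the form $[\kappa,1,0][0,s,0][0,1,\lambda]=[\kappa,s,\lambda]$. Here $\kappa=\lambda=0$ only if no brackets of level $\ge\alpha$ remain.
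\end{proof}

\section{A simple pseudocompact semigroup that contains $\C(p,q)$}\label{s5}

\begin{thm}\label{example}
There is a simple Tychonoff pseudocompact topological monoid that contains the bicyclic semigroup, and hence is not completely simple.
\end{thm}

The monoid will be obtained from $W^0$ by admitting one non-principal mark $\U_\sigma$ for each letter $d_\sigma$. We must choose these marks so that multiplication is jointly continuous.

For a countable ordinal $\xi$ with Cantor normal form $\sum_\delta\w^\delta k_\delta$, put $\bar\xi=\sum_\delta k_\delta\ee_\delta$. This is a vector of the free abelian group $\IZ^{(\w_1)}$ with basis $(\ee_\delta)_{\delta<\w_1}$. We call $\delta$ the \emph{exponent} of the term $k_\delta\ee_\delta$. A \emph{head} of a vector is the sum of its terms with exponents $\ge\delta$, for some $\delta$. Each vector has finitely many heads. If $\xi>0$ has leading exponent $\delta$, then $\overline{\kappa+\xi}-\bar\xi$ is the head of $\bar\kappa$ determined by $\delta$. Consequently,
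\begin{equation}\label{head}
\text{if $[\kappa,s,\lambda]$ sends $\nu$ to $\mu$, then $\bar\mu-\bar\nu$ is a head of $\bar\kappa-\bar\lambda$.}
\end{equation}

Call a sequence of matrices $[\kappa(n),s(n),\lambda(n)]$ \emph{tame} on an infinite set $I\subset\w$ if the following hold on $I$:
\begin{enumerate}
\item[(T1)] each of the sequences $\sh(s(n))$ and $\chi(s(n))$ is constant or injective;
\item[(T2)] there is a vector $z$, the \emph{constant part}, such that $\bar\kappa(n)-\bar\lambda(n)$ either always equals $z$ or always has the form $z+h(n)+z'(n)$. In the second case the $h(n)$ are pairwise distinct non-zero single terms, and the exponent of $h(n)$ is below all exponents of $z$ and above all exponents of $z'(n)$.
\end{enumerate}
Any such sequence of matrices is tame on some infinite subset of any given infinite set. This is clear for (T1). For (T2), thin out the vectors so that they all vanish, or their leading terms are pairwise distinct, or their leading terms coincide. In the last case subtract the common term and repeat. The subtracted exponents decrease, so the process stops.

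If $\eta$ exceeds the level of $d_\sigma$, then $\rho_\eta(d_\sigma^{\,n})=[0,d_\sigma^{\,n},0]$ is tame on $\w$, with all sequences in (T1), (T2) constant. There are countably many other $\eta$. By Lemma~\ref{factor} and diagonalization, there is an infinite set $I_\sigma$ such that for every $\eta$ the sequence $\rho_\eta(d_\sigma^{\,n})$ is tame on a cofinite subset of $I_\sigma$. Fix these sets and decompositions. We say that the resulting injective sequences $h(n)$ and $\chi(s(n))$ are \emph{attached} to $\sigma$. There are at most countably many of them for each $\sigma$. We regard all of them as sequences in one vector space $G$ over $\IQ$ of size $\cc$.

Given ultrafilters $\U_1,\dots,\U_k$, we say that a statement holds for \emph{almost all} tuples $(n_1,\dots,n_k)$ if it holds throughout some product $A_1\times\dots\times A_k$ with $A_i\in\U_i$. The use of independent cluster points in a Bohr compactification in the next lemma follows \cite{BDG2}.

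\begin{lem}\label{ultra}
There are free ultrafilters $\U_\sigma\ni I_\sigma$ with the following property. Let $k\ge1$ and let $y_i$ be a sequence attached to $\sigma_i$ for $1\le i\le k$, where $y_i=y_j$ whenever $\sigma_i=\sigma_j$. Then for every finite $\Phi\subset G$ we have $\sum_iy_i(n_i)\notin\Phi$ for almost all tuples, relative to $\U_{\sigma_1},\dots,\U_{\sigma_k}$.
\end{lem}

\begin{proof}
Let $bG$ be the Bohr compactification of the discrete group $G$. Multiplication by a non-zero integer is an automorphism of $G$ and hence of $bG$. So $bG$ is a vector space over $\IQ$. We use the theorem of Hartman and Ryll-Nardzewski \cite{HR}, see also \cite{vD}: every infinite subset of $G$ has an infinite subset $B$ on which each bounded real function extends to a continuous function on $bG$. Distinct ultrafilters on such a set $B$ have distinct limits in $bG$.

By diagonalization, $I_\sigma$ has an infinite subset $J_\sigma$ such that, for each $y$ attached to $\sigma$, the map $\U\mapsto\lim_\U y$ is injective on the $2^{\cc}$ free ultrafilters containing $J_\sigma$. Well-order the indices $\sigma$. Choose $\U_\sigma\ni J_\sigma$ recursively so that no sequence attached to $\sigma$ has its $\U_\sigma$-limit in the linear span of $G$ and the limits obtained for earlier indices. This span has size $\cc$, so at most $\cc$ ultrafilters are excluded.

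In the sum $\sum_i\lim_{\U_{\sigma_i}}y_i$ the latest index contributes a positive multiple of a vector outside the span of $G$ and the other summands. So this sum is not in $\Phi$. It remains to use the continuity of addition in $bG$.
\end{proof}

Let $W$ be the submonoid of $\widehat W$ consisting of the words in which every mark of $d_\sigma$ lies in $\w\cup\{\U_\sigma\}$.

\begin{lem}\label{joint}
Let $w_1,\dots,w_k\in W$ be brackets or marked letters. If $w_i=d_\sigma^{\,\U_\sigma}$, put $w_i(n)=d_\sigma^{\,n}$ and $\U_i=\U_\sigma$. Otherwise put $w_i(n)=w_i$ and let $\U_i$ be any free ultrafilter. Then, for each $\eta<\w_1$, every neighborhood of $\rho_\eta(w_k\cdots w_1)$ contains $\rho_\eta(w_k(n_k)\cdots w_1(n_1))$ for almost all tuples.
\end{lem}

\begin{proof}
Write
$$m_i(n)=\rho_\eta(w_i(n))=[\kappa_i(n),s_i(n),\lambda_i(n)],\qquad m_i=\rho_\eta(w_i)=\lim_{n\to\U_i}m_i(n).$$
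We restrict $n_i$ to a set in $\U_i$ on which $m_i(n)$ is tame, and denote the data from (T2) by $z_i$ and $h_i(n)$. It suffices to prove convergence of one entry $(\mu,\nu)$ of the product.

Put $\nu_0=\nu$. As long as possible, let $\nu_i$ be the ordinal to which $m_i(n)$ sends $\nu_{i-1}$ for $\U_i$-almost all $n$, and restrict $n_i$ accordingly. The column $\nu_{i-1}$ of $m_i$ then vanishes outside the row $\nu_i$.
\smallskip

\emph{Case 1: $\nu_{j-1}$ is defined but $\nu_j$ is not, for some $j\le k$.} Each entry in the column $\nu_{j-1}$ of $m_j(n)$ is zero for $\U_j$-almost all $n$. So this column of $m_j$ is zero, and so is the column $\nu$ of $m_k\cdots m_1$. We show that for almost all tuples the product $m_k(n_k)\cdots m_1(n_1)$ does not send $\nu$ to $\mu$.

Consider a tuple for which it does, through the ordinals $\nu=\mu_0,\mu_1,\dots,\mu_k=\mu$. Call $i$ \emph{long} if $\bar\mu_i-\bar\mu_{i-1}$ is not a head of $z_i$. We have $\mu_{j-1}=\nu_{j-1}$, and by restricting $n_j$ we can exclude any finitely many values of $\mu_j$. So we may assume that $j$ is long. By (\ref{head}) and (T2), for every long $i$ the vector $\bar\mu_i-\bar\mu_{i-1}$ is $z_i+h_i(n_i)$ plus terms whose exponents are below that of $h_i(n_i)$.

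Let $\delta$ be the largest exponent of $h_i(n_i)$ for long $i$, and let $L\ne\emptyset$ be the set of long indices attaining it. Compare the terms of exponent $\delta$ in
$$\bar\mu-\bar\nu=\sum_{i=1}^k(\bar\mu_i-\bar\mu_{i-1}).$$
We see that $\sum_{i\in L}h_i(n_i)$ is zero or a term of a vector $\bar\mu-\bar\nu-\sum_iz_i^*$, where each $z_i^*$ is a head of $z_i$. Hence this sum lies in a finite set independent of the tuple. Lemma~\ref{ultra}, applied to each of the finitely many possible sets $L$, excludes this for almost all tuples.
\smallskip

\emph{Case 2: $\nu_0,\dots,\nu_k$ are all defined.} If $\nu_k\ne\mu$, the entries in question are zero. Let $\nu_k=\mu$. Put $t_i(n)=m_i(n)(\nu_i,\nu_{i-1})$ and $t_i=\lim_{n\to\U_i}t_i(n)\in Z_\eta$. We must show that $t_k(n_k)\cdots t_1(n_1)$ tends to $t_k\cdots t_1$. After restricting $n$, we have either $t_i(n)=s_i(n)$ for all $n$, or $t_i(n)=1$ for all $n$. So the sequences $t_i(n)$ satisfy (T1).

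If all of them have constant shapes, we use the joint continuity of multiplication in $\widehat W_\eta$. Otherwise some $t_i$ is $0$. We then need to show, for each $c\in F$, that
\begin{equation}\label{shape}
\sh(t_k(n_k))\cdots\sh(t_1(n_1))\ne c
\end{equation}
for almost all tuples. If some of the sequences $\chi(t_i(n))$ are injective, apply $\chi$ and use Lemma~\ref{ultra} for those sequences. If all of them are constant, take the largest $i$ for which $\sh(t_i(n))$ is injective. Let $c_0\in F$ be the product of the constant shapes to its left. Failure of (\ref{shape}) implies $c\in c_0\sh(t_i(n_i))F$. By Lemma~\ref{finite}(2), this holds for only finitely many $n_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Give $W$ the weakest topology making all the homomorphisms $\rho_\eta|W$ continuous. They separate points, so $W$ is a Tychonoff semitopological monoid. In this topology $d_\sigma^{\,\U_\sigma}=\lim_{n\to\U_\sigma}d_\sigma^{\,n}$. The closure of $W^0$ is therefore a submonoid containing all generators, so $W^0$ is dense.
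\smallskip

\emph{The monoid $W$ is simple and contains $\C(p,q)$.} If $u\in W\cap\widehat W_\alpha$ and $\tau=(\alpha,\sh(u))$, then $a_\tau ub_\tau=1$. For the empty word $u$ we get $a_\tau b_\tau=1\ne b_\tau a_\tau$, so these two brackets generate a bicyclic semigroup \cite[1.31]{CP}.
\smallskip

\emph{The space $W$ is pseudocompact.} Let $U_n$, $n\in\w$, be non-empty open sets, and pick $\sigma_n\in U_n\cap W^0$. Choose $\alpha<\w_1$ so large that every $\sigma_n$ lies in $W^0_\alpha$, and that $U_n$ contains each $w\in W$ with $\rho_\eta(w)=\rho_\eta(\sigma_n)$ for all $\eta\le\alpha$. For $\sigma=(\alpha,(\sigma_n))$ we have $d_\sigma^{\,n}\in U_n$. So every neighborhood of $d_\sigma^{\,\U_\sigma}$ meets $U_n$ for infinitely many $n$. This excludes an unbounded continuous function $f$, for which we could take $U_n=\{|f|>n\}$.
\smallskip

\emph{Multiplication in $W$ is continuous.} Let $u,v\in W$, let $\eta<\w_1$, and let $O$ be a closed neighborhood of $\rho_\eta(uv)$ in $K_\eta$. It suffices to find neighborhoods $U\ni u$ and $V\ni v$ with $\rho_\eta(UV)\subset O$.

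Choose $\alpha\ge\eta$ with $u,v\in\widehat W_\alpha$. Apply Lemma~\ref{joint} to the concatenation of $u$ and $v$, obtaining sets $A_i\in\U_i$. Keep the shapes and the principal marks of $u$ and $v$ fixed, and let each non-principal mark range over the closure in $\beta\w$ of the corresponding $A_i$. This gives open neighborhoods $U',V'$ of $u,v$ in $\widehat W_\alpha$ such that
$$\rho_\eta(st)\in O\quad\text{for all }s\in U'\cap W^0,\ t\in V'\cap W^0.$$
The sets
$$U=\{w\in W:\rho_\alpha(w)(0,0)\in U'\},\qquad V=\{w\in W:\rho_\alpha(w)(0,0)\in V'\}$$
are open neighborhoods of $u,v$ in $W$. If $w\in U\cap W^0$, then the entry $(0,0)$ of $\rho_\alpha(w)$ is non-zero. By Lemma~\ref{factor}, $\rho_\alpha(w)=[0,s,0]$ with $s\in U'\cap W^0$, and $\rho_\eta(w)=\rho_\eta(s)$. The same applies to $V$. Hence $\rho_\eta$ maps $(U\cap W^0)(V\cap W^0)$ into $O$. Since $W^0$ is dense, $O$ is closed and multiplication is separately continuous, $\rho_\eta(UV)\subset O$.
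\end{proof}

\section{Some Open Problems}

Theorem~\ref{main} does not cover simple semigroups in which the equations $sb=s$ and $bs=s$ have no solutions. We do not know whether countably compact ones exist, even inside compact groups.

\begin{prob}
Does every simple Tychonoff countably compact topological semigroup contain an idempotent?
\end{prob}

Our proof of recurrence takes square roots in $\beta S$, and so depends on the Tychonoff property.

\begin{prob}
Is every simple Hausdorff (or regular) countably compact topological monoid a group?
\end{prob}

\end{document}
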